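\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Pt}{\widetilde{\mathbb P}}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Var}{Var}

\title{Critical Gaussian multiplicative chaos:\\
The derivative martingale from a one-point estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duplantier, Rhodes, Sheffield and
Vargas on critical Gaussian multiplicative chaos: in every dimension, the
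derivative martingale converges almost surely to an atomless measure of full
support, which solves the $\star$-equation. The proof rests on one estimate
for a single Brownian motion, which follows from the reflection principle.
It needs no two-point estimate, no Bessel process and no comparison with a
branching model.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Kahane's theory of Gaussian multiplicative chaos \cite{Kah} gives a meaning
to the random measures
\[
 e^{\gamma X(x)-(\gamma^2/2)\E[X(x)^2]}\,\dd x,
\]
where $X$ is a log-correlated Gaussian field on $\R^d$. One replaces $X$ by
continuous approximations $X_t$ of variance $t$ and lets $t\to\infty$. The
limit is nonzero exactly when $\gamma^2<2d$. At the critical value
$\gamma=\sqrt{2d}$, the right object is minus the derivative in $\gamma$ of
the approximating measure,
\[
 M'_t(\dd x)=\bigl(\sqrt{2d}\,t-X_t(x)\bigr)\,e^{\sqrt{2d}X_t(x)-dt}\,\dd x .
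\]
Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV} proved that these signed
measures converge almost surely to a positive measure with full support and
no atoms. We refer to \cite{Pow} for the theory that has grown out of this
result, including its applications to Liouville quantum gravity and to the
extremes of log-correlated fields.

Our purpose is to give a simpler proof. As in \cite{DRSV}, we discard a point
$x$ as soon as $X_t(x)$ reaches the barrier $\sqrt{2d}\,t+\beta$. This
produces a nonnegative martingale, and the main difficulty is to show that it
loses no mass in the limit and that the mass does not gather into atoms.

We do this by estimating the increments of the martingale separately. The
increment between times $n$ and $n+1$ is an integral of centered variables
that are uncorrelated beyond a distance of order $e^{-n}$. By the
Cauchy--Schwarz inequality, its variance is at most a constant times
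$e^{-dn}$ times a second moment \emph{at one point}. At criticality, that
second moment is of order $e^{dn}n^{-3/2}$, where $n^{-3/2}$ is the order of
the probability that a Brownian motion avoids a barrier up to time $n$ and
ends close to it. The exponentials cancel, and what remains is summable.

The resulting variance bound gives both nontriviality and the absence of
atoms. The same one-point estimate, combined with H\"older's inequality,
shows that a high barrier is unlikely to be reached anywhere.

\subsection{Earlier proofs: History and comparison}

The derivative martingale comes from branching Brownian motion \cite{LS}, and
its truncation at a barrier from \cite{BK,Kyp}. In \cite{DRSV}, the truncated
martingale is shown to be uniformly integrable by working under a rooted
measure. There the path at the root is a Bessel process, which is confined
between two envelopes, and the field at a second point is computed
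conditionally on this path. Atoms are excluded by refining that computation.
The bound on the maximum of the field is obtained by comparison with a
multiplicative cascade, together with a theorem of Hu and Shi \cite{HS}.

The closest work, and the simplest earlier proof that we know, is Lacoin's
\cite{Lac}. He shows that the truncated martingale is bounded in $L^2$; see
also \cite{RV} for such a bound. To do so he proves two-point estimates for
the truncated additive martingale, and transfers them to the derivative
martingale by a conditional expectation identity. He also gives a direct
proof of a bound on the maximum, sharper than the one we need. His seed
kernel is smooth, radial and nonnegative. On the other hand, he allows an
additional H\"older field and treats other normalizations of critical chaos,
which we do not consider.

The present proof removes the two-point estimates, and with them the transfer
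step. All that we use about the paths at two distant points is that their
late increments are independent. We never have to estimate the probability
that two correlated paths both stay below a barrier.

The individual tools are not new. The truncation, and the derivation of the
$\star$-equation by rescaling, are those of \cite{DRSV}. Summing moments of
martingale increments is classical for branching random walks \cite{Big}, and
related martingale estimates are used for complex chaos in \cite{LacC,Guo}.
Our bound on the maximum follows the usual first moment method with a
barrier, as in \cite{AS,Lac}. Our contribution is the observation that, used
in this way, a one-point estimate suffices for the whole theorem. No result
on multiplicative chaos or branching processes is assumed below.

\section{Setup}

\subsection{Notation}

We write $|A|$ for the Lebesgue measure of $A\subset\R^d$, and $\mu(\varphi)$
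for $\int\varphi\,\dd\mu$. Weak convergence of locally finite measures means
convergence against every $\varphi\in C_c(\R^d)$. The letter $C$ denotes a
finite constant that may change from line to line. It depends only on $d$, on
the kernel $k$ below, and on its subscripts. From now on
\[
 \gamma=\sqrt{2d}.
\]

\subsection{$\star$-scale invariant kernels}

Let $k$ be a stationary covariance kernel on $\R^d$ such that, for some
$R,L>0$,
\begin{equation}\label{hyp}
 k(0)=1,\qquad k(x)=0\ \text{ for }|x|\ge R,\qquad 1-k(x)\le L|x| .
\end{equation}
Note that $|k|\le1$. Condition \eqref{hyp} holds for every compactly supported
$C^1$ covariance kernel with $k(0)=1$, which is the setting of \cite{DRSV}.
Let $(X_t(x))_{t\ge0,\,x\in\R^d}$ be the centered Gaussian field with
\[
 \E[X_s(x)X_t(y)]=K_{s\wedge t}(x-y),\qquad
 K_t(x)=\int_1^{e^t}\frac{k(ux)}{u}\,\dd u=\int_0^tk(e^vx)\,\dd v .
\]
For $s\le t$, we have
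\begin{equation}\label{incr}
 \E\bigl[(X_t(x)-X_s(y))^2\bigr]=t-s+2\bigl(s-K_s(x-y)\bigr)
 \le t-s+2Le^s|x-y| ,
\end{equation}
so we may take $X$ jointly continuous. Let $\F_t$ be generated by
$\{X_s(x):s\le t,\ x\in\R^d\}$. The following properties are read off from
the covariance.
\begin{itemize}
\item[(P1)] The law of $X$ is invariant under translations of $\R^d$, and
each process $t\mapsto X_t(x)$ is a standard $(\F_t)$-Brownian motion.
\item[(P2)] If $|x-y|\ge Re^{-s}$, then $\F_s$, $(X_t(x)-X_s(x))_{t\ge s}$
and $(X_t(y)-X_s(y))_{t\ge s}$ are mutually independent.
\item[(P3)] For $s\ge0$, the field
$\widehat X_t(x)=X_{s+t}(e^{-s}x)-X_s(e^{-s}x)$ is independent of $\F_s$ and
has the same law as $X$.
\end{itemize}
We set
\[
 S_t(x)=\gamma t-X_t(x),\qquad
 W_t(x)=e^{\gamma X_t(x)-dt}=e^{dt-\gamma S_t(x)},\qquad
 M_t(\dd x)=W_t(x)\,\dd x .
\]
Let $\Pt_t$ be the probability measure with density $W_t(0)$ with respect to
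$\P$. The Cameron--Martin formula gives one more property.
\begin{itemize}
\item[(P4)] Under $\Pt_t$, the field $(X_s(y))_{s,y}$ has the law that
$(X_s(y)+\gamma K_{s\wedge t}(y))_{s,y}$ has under $\P$. In particular,
$(S_s(0))_{s\le t}$ is a standard Brownian motion under $\Pt_t$.
\end{itemize}

\begin{definition}[Critical $\star$-equation]
A random Radon measure $M$ solves the critical $\star$-equation if, for every
$\varepsilon=e^{-s}\in(0,1]$, it has the same law as
$\varepsilon^dW_s(x)M^\varepsilon(\dd x)$, where $M^\varepsilon$ is
independent of $X_s$ and is distributed as $A\mapsto M(A/\varepsilon)$.
\end{definition}

\section{Derivative martingale}\label{sec:der}

In this notation the derivative martingale is
$M'_t(\dd x)=S_t(x)W_t(x)\,\dd x$. The following statement contains
\cite[Theorem 4]{DRSV}.

\begin{theorem}\label{main}
Assume \eqref{hyp}. There is a nonnegative random Radon measure $M'$ on
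$\R^d$ with the following properties.
\begin{enumerate}
\item For each bounded Borel set $A$, almost surely $M'_t(A)\to M'(A)$ as
$t\to\infty$. If $|A|>0$, in particular if $A$ is open and nonempty, then
$M'(A)>0$ almost surely.
\item Almost surely, $M'_t$ converges weakly to $M'$.
\item Almost surely, $M'$ has full support and no atoms.
\item $M'$ solves the critical $\star$-equation.
\end{enumerate}
\end{theorem}

For $\beta\ge1$, define the distance to the barrier and the time at which the
barrier is reached by
\[
 Y^\beta_t(x)=\beta+S_t(x),\qquad
 \tau^\beta(x)=\inf\{t\ge0:Y^\beta_t(x)=0\}.
\]
The truncated measures are
\[
 Z^\beta_t(\dd x)=f^\beta_t(x)\,\dd x,\qquad
 f^\beta_t(x)=Y^\beta_t(x)W_t(x)\one_{\{\tau^\beta(x)>t\}} .
\]
The theorem follows from two propositions. The first controls the
fluctuations of $Z^\beta_t$, in terms of the function
\[
 h(a)=\sum_{n\ge0}\frac{\min(1,ae^{dn})}{(1+n)^{3/2}},\qquad a\ge0 .
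\]
This function is bounded, and $h(a)\to0$ as $a\to0$ by dominated convergence.

\begin{proposition}\label{variance}
For $\beta\ge1$ and every bounded Borel set $A$, the process
$(Z^\beta_t(A))_{t\ge0}$ is a continuous nonnegative martingale with mean
$\beta|A|$, and
\begin{equation}\label{var}
 \sup_{t\ge0}\,\Var Z^\beta_t(A)\le C_\beta\,|A|\,h(|A|).
\end{equation}
\end{proposition}

The second allows us to remove the truncation. For a bounded open cube $Q$,
let
\[
 G_\beta(Q)=\bigl\{Y^\beta_t(x)>0\text{ for all }t\ge0
 \text{ and }x\in\overline Q\bigr\}.
\]

\begin{proposition}\label{barrier}
For $\beta\ge1$, we have $\P(G_\beta(Q)^c)\le C_Q\,\beta^{3/4}e^{-\gamma\beta}$.
Moreover, $M_t(Q)\to0$ almost surely.
\end{proposition}

We will use \eqref{var} at both ends of the range of $|A|$. On large sets,
the variance is small compared with the squared mean, and this gives
positivity. On small sets, the variance is $o(|A|)$, and this excludes atoms.
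Appendix~\ref{app:proofs} contains the one-point estimate and the proofs of
Proposition~\ref{variance} and Theorem~\ref{main}.
Proposition~\ref{barrier} is proved in Appendix~\ref{app:aux}.

\appendix

\section{Proofs}\label{app:proofs}

We often drop the superscript $\beta$. When the spatial argument is omitted,
it is $x=0$.

\subsection{The one-point estimate}

\begin{lemma}\label{one}
For all $\beta\ge1$ and $t\ge0$,
\[
 \Et_t\bigl[e^{-Y_t}\one_{\{\tau>t\}}\bigr]\le3\beta\,(1+t)^{-3/2}.
\]
\end{lemma}

\begin{proof}
The left side is at most $1$, which settles the case $t\le1$. Let $t\ge1$. By
(P4), under $\Pt_t$ the process $(Y_s)_{s\le t}$ is a Brownian motion started
at $\beta$. By the reflection principle, the density of $Y_t$ on the event
$\{\tau>t\}$ is
\[
 \frac{e^{-(y-\beta)^2/2t}}{\sqrt{2\pi t}}\bigl(1-e^{-2\beta y/t}\bigr)
 \le\beta y\,t^{-3/2},\qquad y>0 .
\]
Integrating against $e^{-y}$ gives the bound $\beta t^{-3/2}$, which is at
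most $3\beta(1+t)^{-3/2}$.
\end{proof}

\subsection{Proofs of the results of Section~\ref{sec:der}}

\begin{proof}[Proof of Proposition~\ref{variance}]
For fixed $x$, the process $Y_t(x)W_t(x)=\beta W_t(x)+S_t(x)W_t(x)$ is a
continuous martingale started at $\beta$. Indeed, $W_t(x)$ is the exponential
martingale of a Brownian motion, and $-S_t(x)W_t(x)$ is its derivative with
respect to the parameter. Stopping this process at its first zero gives
$f_t(x)$, which is therefore a continuous nonnegative martingale. Since $f$
is locally bounded in $(t,x)$, Fubini's theorem and dominated convergence
show that $Z_t(A)$ is a continuous nonnegative martingale with mean
$\beta|A|$.

We have $W_t=e^{dt+\gamma\beta-\gamma Y_t}$. Since $\gamma>1$, we also have
$y^2e^{-\gamma y}\le Ce^{-y}$ for $y\ge0$. Hence, by Lemma~\ref{one},
\begin{equation}\label{second}
 \E[f_t^2]=\Et_t\bigl[Y_t^2W_t\one_{\{\tau>t\}}\bigr]
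 =e^{dt+\gamma\beta}\,\Et_t\bigl[Y_t^2e^{-\gamma Y_t}\one_{\{\tau>t\}}\bigr]
 \le C_\beta\,e^{dt}(1+t)^{-3/2}.
\end{equation}

Let $\Delta_n(x)=f_{n+1}(x)-f_n(x)$. Conditionally on $\F_n$, this variable
is centered and is a function of $(X_t(x)-X_n(x))_{t\ge n}$. So (P2) gives
\[
 \E[\Delta_n(x)\Delta_n(y)]=0\qquad\text{if }|x-y|\ge Re^{-n}.
\]
For the other pairs, the Cauchy--Schwarz inequality and stationarity give
\[
 \E[\Delta_n(x)\Delta_n(y)]\le\E[\Delta_n^2]
 =\E[f_{n+1}^2]-\E[f_n^2]\le\E[f_{n+1}^2].
\]
These other pairs form a subset of $A\times A$ of measure at most
$|A|\min(|A|,Ce^{-dn})$. With \eqref{second}, we obtain
\[
 \E\bigl[(Z_{n+1}(A)-Z_n(A))^2\bigr]
 =\int_{A\times A}\E[\Delta_n(x)\Delta_n(y)]\,\dd x\,\dd y
 \le C_\beta\,|A|\,\frac{\min(1,|A|e^{dn})}{(1+n)^{3/2}} .
\]
Martingale increments are orthogonal, so summing over $n$ proves \eqref{var}
at integer times. The variance of a martingale is nondecreasing in time, so
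\eqref{var} holds at all times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In this proof $\beta$ ranges over the positive integers, and $Q$ over the
cubes $(-j,j)^d$, $j\ge1$.

\medskip\noindent\emph{Step 1: Convergence.}
For every bounded Borel function $\varphi$ with bounded support,
$Z^\beta_t(\varphi)$ is a continuous martingale. It is bounded in $L^2$ by
Proposition~\ref{variance}, so it converges almost surely and in $L^2$. Apply
this to each $\one_Q$ and to a countable uniformly dense subset of each
$C_c(Q)$. By the Riesz representation theorem, almost surely $Z^\beta_t$
converges weakly to a nonnegative Radon measure $Z^\beta$.

We have $\E[Z^\beta(\varphi)]=\beta\int\varphi$ for $\varphi\in C_c(\R^d)$,
so the mean measure of $Z^\beta$ is $\beta\,\dd x$, as is that of
$Z^\beta_t$. Thus, for every bounded Borel set $A$ and every
$\varphi\in C_c(\R^d)$,
\[
 \E\Bigl|\lim_{t\to\infty}Z^\beta_t(A)-Z^\beta(A)\Bigr|
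 \le2\beta\,\|\one_A-\varphi\|_{L^1}.
\]
The right side can be made arbitrarily small. Hence
$Z^\beta_t(A)\to Z^\beta(A)$ almost surely and in $L^2$. In particular,
$Z^\beta(A)$ has mean $\beta|A|$ and satisfies the variance bound \eqref{var}.

The densities $f^\beta_t$ are nondecreasing in $\beta$, and therefore so are
the measures $Z^\beta$. Define $M'$ as their increasing limit. On the event
$G_\beta(Q)$, for all $\beta'\ge\beta$ and $t\ge0$,
\[
 M'_t=Z^{\beta'}_t-\beta'M_t\qquad\text{as measures on }Q .
\]
Since $M_t(Q)\to0$ by Proposition~\ref{barrier}, almost surely on this event
all the $Z^{\beta'}$ with $\beta'\ge\beta$ agree on $Q$. Hence $M'=Z^\beta$
on $Q$, and $M'_t-Z^\beta_t\to0$ in total variation on $Q$. By
Proposition~\ref{barrier} again, almost surely every $Q$ has some $\beta$ for
which $G_\beta(Q)$ occurs. This shows that $M'$ is a Radon measure, and
proves (2) and the convergence in (1).

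\medskip\noindent\emph{Step 2: The $\star$-equation.}
Fix $\varepsilon=e^{-s}$, and use hats for the objects built from the field
$\widehat X$ of (P3). We have
\[
 S_{s+t}(\varepsilon y)=S_s(\varepsilon y)+\widehat S_t(y),\qquad
 W_{s+t}(\varepsilon y)=W_s(\varepsilon y)\widehat W_t(y).
\]
Therefore, for $\varphi\in C_c(\R^d)$,
\[
 M'_{s+t}(\varphi)=\varepsilon^d\int\varphi(\varepsilon y)W_s(\varepsilon y)
 \bigl[S_s(\varepsilon y)\,\widehat M_t(\dd y)+\widehat M'_t(\dd y)\bigr].
\]
Almost surely, $\widehat M_t\to0$ and $\widehat M'_t\to\widehat M'$ against
all test functions simultaneously. As $W_s$ and $S_s$ are continuous, we may
let $t\to\infty$. This gives, almost surely,
\begin{equation}\label{star}
 M'(\dd x)=\varepsilon^dW_s(x)M^\varepsilon(\dd x),\qquad
 \text{where }M^\varepsilon(A)=\widehat M'(A/\varepsilon).
\end{equation}
By (P3), $\widehat M'$ is independent of $\F_s$ and has the law of $M'$. This
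proves (4).

\medskip\noindent\emph{Step 3: Positivity and full support.}
Let $A$ be a bounded Borel set with $|A|>0$. Since $W_s>0$, \eqref{star}
shows that $M'(A)=0$ if and only if $\widehat M'(A/\varepsilon)=0$. Using
$M'\ge Z^1$, Chebyshev's inequality and \eqref{var}, we get
\[
 \P\bigl(M'(A)=0\bigr)=\P\bigl(M'(A/\varepsilon)=0\bigr)
 \le\P\bigl(Z^1(A/\varepsilon)=0\bigr)
 \le\frac{\Var Z^1(A/\varepsilon)}{|A/\varepsilon|^2}
 \le\frac{C\varepsilon^d}{|A|}.
\]
Letting $\varepsilon\to0$ completes the proof of (1). Applying (1) to the
balls with rational center and radius shows that $M'$ has full support.

\medskip\noindent\emph{Step 4: No atoms.}
Partition $[0,1)^d$ into $m^d$ half-open cubes $I$ of side $1/m$. By
\eqref{var},
\begin{equation}\label{squares}
 \E\Bigl[\sum_IZ^\beta(I)^2\Bigr]\le\beta^2m^{-d}+C_\beta\,h(m^{-d})
 \xrightarrow[m\to\infty]{}0 .
\end{equation}
By Fatou's lemma, $\liminf_m\sum_IZ^\beta(I)^2=0$ almost surely. An atom of
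mass $a$ in $[0,1)^d$ would make each of these sums at least $a^2$, so there
is none. By stationarity, almost surely no $Z^\beta$ has an atom in $\R^d$.
Then $M'(\{x\})=\lim_\beta Z^\beta(\{x\})=0$ for all $x$, which completes the
proof of (3).
\end{proof}

\begin{remark}
Two further known properties follow at once. First,
$\E[M'(A)]\ge\beta|A|$ for every $\beta$, so $M'(A)$ has infinite mean when
$|A|>0$. Second, splitting the sum that defines $h(a)$ at
$n=\frac1{2d}\ln\frac1a$ gives $h(a)\le C(\ln\frac1a)^{-1/2}$ for
$a\le\frac12$. Take $m=2^{2^j}$ in \eqref{squares}. Markov's inequality and
the Borel--Cantelli lemma show that, almost surely,
$\max_IZ^\beta(I)\le j2^{-j/4}$ for all large $j$. Hence, almost surely and
locally uniformly, sets of diameter $r\to0$ have $M'$-mass
$O\bigl((\ln\frac1r)^{-1/4}\ln\ln\frac1r\bigr)$. This is the modulus of
continuity obtained in \cite{Lac}.
\end{remark}

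\section{Auxiliary results}\label{app:aux}

\subsection{Suprema of Gaussian fields}

We need the following textbook fact.

\begin{lemma}\label{sup}
Let $D$ be a compact subset of a Euclidean space, and let $a,\lambda>0$. Let
$U$ be a continuous centered Gaussian field on $D$ that vanishes at some
fixed point and satisfies $\E[(U(v)-U(v'))^2]\le a|v-v'|$ for all
$v,v'\in D$. Then $\E[e^{\lambda\sup_DU}]$ is bounded by a finite constant
that depends only on $D$, $a$ and $\lambda$.
\end{lemma}

\begin{proof}
The covering numbers of $D$ for the canonical metric of $U$ grow at most
polynomially. Dudley's entropy bound \cite[Theorem 1.3.3]{AT} therefore
bounds $\E[\sup_DU]$ in terms of $D$ and $a$. The Borell--TIS inequality
\cite[Theorem 2.1.1]{AT} states that
$\P(\sup_DU>\E[\sup_DU]+r)\le e^{-r^2/2\sigma^2}$ for $r>0$, where
$\sigma^2=\sup_D\E[U^2]\le a\operatorname{diam}D$.
\end{proof}

\subsection{A high barrier is not reached}

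\begin{proof}[Proof of Proposition~\ref{barrier}]
For each integer $n\ge0$, choose a set $N_n\subset\overline Q$ of at most
$C_Qe^{dn}$ points such that every point of $\overline Q$ is within distance
$e^{-n}$ of $N_n$. Put
\[
 \xi_n(x)=\sup\bigl\{X_t(y)-X_n(x):\ n\le t\le n+1,\ |y-x|\le e^{-n}\bigr\}.
\]
If $G_\beta(Q)$ fails, then by continuity there is a first time $T>0$ at
which $Y_T(y)=0$ for some $y\in\overline Q$. Let $n$ satisfy $n<T\le n+1$,
and let $x\in N_n$ be within distance $e^{-n}$ of $y$. Then $\tau(x)>n$, and
\[
 Y_n(x)=Y_n(x)-Y_T(y)\le X_T(y)-X_n(x)\le\xi_n(x).
\]
A union bound and stationarity give
\begin{equation}\label{union}
 \P\bigl(G_\beta(Q)^c\bigr)\le
 C_Q\sum_{n\ge0}e^{dn}\,\P(\tau>n,\ Y_n\le\xi_n).
\end{equation}
We pass to $\Pt_n$, using $e^{dn}/W_n=e^{-\gamma\beta}e^{\gamma Y_n}$, and
then apply H\"older's inequality:
\begin{align}
 e^{dn}\,\P(\tau>n,\ Y_n\le\xi_n)
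 &=e^{-\gamma\beta}\,
   \Et_n\bigl[e^{\gamma Y_n}\one_{\{\tau>n,\ Y_n\le\xi_n\}}\bigr]\notag\\
 &\le e^{-\gamma\beta}\,
   \Et_n\bigl[e^{(\gamma+3/4)\xi_n}\,e^{-3Y_n/4}\one_{\{\tau>n\}}\bigr]\notag\\
 &\le e^{-\gamma\beta}\,\Et_n\bigl[e^{(4\gamma+3)\xi_n}\bigr]^{1/4}\,
   \Et_n\bigl[e^{-Y_n}\one_{\{\tau>n\}}\bigr]^{3/4}.\label{holder}
\end{align}

The first expectation in \eqref{holder} is bounded uniformly in $n$. Indeed,
by (P4), passing from $\P$ to $\Pt_n$ shifts $X_t(y)-X_n(0)$, for $t\ge n$,
by $\gamma(K_n(y)-n)$. This shift is nonpositive because $k\le1$, so it is
enough to bound the expectation under $\P$. Now $\xi_n$ is the supremum of
\[
 U(s,u)=X_{n+s}(e^{-n}u)-X_n(0),\qquad 0\le s\le1,\quad|u|\le1 .
\]
This field vanishes at $(0,0)$. By \eqref{incr}, its increments have variance
at most $|s-s'|+2eL|u-u'|$, so Lemma~\ref{sup} applies with constants
independent of $n$.

By Lemma~\ref{one}, the right side of \eqref{holder} is therefore at most
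$C\beta^{3/4}e^{-\gamma\beta}(1+n)^{-9/8}$. This is summable in $n$, and
\eqref{union} gives the first claim.

For the second claim, the continuous nonnegative martingale $M_t(Q)$ has an
almost sure limit $M_\infty(Q)$. On $G_\beta(Q)$ we have $\tau(x)=\infty$ for
all $x\in Q$. Fatou's lemma and (P4) thus give
\[
 \E\bigl[M_\infty(Q)\one_{G_\beta(Q)}\bigr]
 \le\liminf_{t\to\infty}\int_Q\E\bigl[W_t(x)\one_{\{\tau(x)>t\}}\bigr]\,\dd x
 =|Q|\liminf_{t\to\infty}\Pt_t(\tau>t)=0,
\]
because a Brownian motion started at $\beta$ almost surely hits $0$. Letting
$\beta\to\infty$ shows that $M_\infty(Q)=0$ almost surely.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor.
\emph{Random Fields and Geometry}. Springer, New York, 2007.

\bibitem{AS} E. A\"{\i}d\'ekon and Z. Shi.
Weak convergence for the minimal position in a branching random walk: a
simple proof. \emph{Period. Math. Hungar.} 61 (2010), 43--54.

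\bibitem{Big} J. D. Biggins.
Uniform convergence of martingales in the branching random walk.
\emph{Ann. Probab.} 20 (1992), 137--151.

\bibitem{BK} J. D. Biggins and A. E. Kyprianou.
Measure change in multitype branching.
\emph{Adv. in Appl. Probab.} 36 (2004), 544--581.

\bibitem{DRSV} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas.
Critical Gaussian multiplicative chaos: Convergence of the derivative
martingale. \emph{Ann. Probab.} 42 (2014), 1769--1808.

\bibitem{Guo} F. Guo.
The Fourier dimension conjecture for complex Gaussian multiplicative chaos on
the circle. arXiv:2611.15733 (2026).

\bibitem{HS} Y. Hu and Z. Shi.
Minimal position and critical martingale convergence in branching random
walks, and directed polymers on disordered trees.
\emph{Ann. Probab.} 37 (2009), 742--789.

\bibitem{Kah} J.-P. Kahane.
Sur le chaos multiplicatif.
\emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

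\bibitem{Kyp} A. E. Kyprianou.
Travelling wave solutions to the K-P-P equation: alternatives to Simon
Harris' probabilistic analysis.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 53--72.

\bibitem{Lac} H. Lacoin.
Critical Gaussian multiplicative chaos revisited. arXiv:2209.06683 (2022).

\bibitem{LacC} H. Lacoin.
Convergence for complex Gaussian multiplicative chaos on phase boundaries.
arXiv:2301.05274 (2023).

\bibitem{LS} S. P. Lalley and T. Sellke.
A conditional limit theorem for the frontier of a branching Brownian motion.
\emph{Ann. Probab.} 15 (1987), 1052--1061.

\bibitem{Pow} E. Powell.
Critical Gaussian multiplicative chaos: a review.
\emph{Markov Process. Related Fields} 27 (2021), 557--606.

\bibitem{RV} R. Rhodes and V. Vargas.
Liouville Brownian motion at criticality.
\emph{Potential Anal.} 43 (2015), 149--197.

\end{thebibliography}

\end{document}
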